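\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}{Problem}

\DeclareMathOperator{\Ro}{\overline{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Ramsey numbers of ordered matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \emph{ordered Ramsey number} $\Ro(\cG;q)$ is the least $N$ for which every $q$-coloring of the edges of the ordered complete graph on $N$ vertices has a monochromatic copy of the ordered graph $\cG$.

We prove that almost every ordered perfect matching $\cM$ on $n$ vertices satisfies $\Ro(\cM;2)=n^{\Theta(\log n)}$. This improves the lower bound $n^{\Omega(\log n/\log\log n)}$ of Balko, Cibulka, Kr\'al, and Kyn\v{c}l and of Conlon, Fox, Lee, and Sudakov. It closes the gap for matchings up to the constant in the exponent.

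We also find the order of the exponent for every fixed number $q\ge2$ of colors and all interval chromatic numbers. For $4\le\chi\le n$, the largest value of $\log\Ro(\cM;q)$ over $n$-vertex ordered matchings of interval chromatic number at most $\chi$ is
\[
\Theta_q\left(\log n\cdot\frac{(\log\chi)^{q-1}}{(\log\log\chi)^{q-2}}\right).
\]
For $q\ge3$, this is strictly between the previously known lower and upper bounds.
\end{abstract}

\section{Introduction}

The Ramsey number of a matching is linear in its size, but this fails badly when copies must respect an ordering of the vertices. Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and, independently, Conlon, Fox, Lee, and Sudakov~\cite{cfls} found ordered matchings with superpolynomial Ramsey numbers. Our aim is to determine how fast these numbers can grow. We first fix the notation, then state the results, and then describe their consequences for some related problems.

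We write $\log$ for the binary logarithm and $[n]$ for $\{1,\dots,n\}$.

\paragraph{Ordered graphs.}
An \emph{ordered graph} is a graph with a linear order on its vertices, and all copies of ordered graphs are required to preserve the order. For vertex sets $U$ and $V$, we write $U<V$ if all of $U$ precedes all of $V$. The \emph{interval chromatic number} of an ordered graph is the least number of independent intervals that partition its vertex set. We denote the ordered complete graph on $N$ vertices by $\cK_N$. The graph $\cK_k(r)$ is the complete $k$-partite graph whose parts are consecutive intervals of size $r$.

A \emph{matching} is a graph of maximum degree at most one. A property holds for \emph{almost every} ordered perfect matching if the proportion of perfect matchings on $[n]$ that have it tends to $1$ as the even number $n$ grows.

\paragraph{Colorings.}
A \emph{$q$-coloring} of $\cK_N$ assigns a color from $[q]$ to each edge. The \emph{ordered Ramsey number} $\Ro(\cG;q)$ is the least $N$ such that each $q$-coloring of $\cK_N$ has a monochromatic copy of $\cG$. We put $\Ro(\cG)=\Ro(\cG;2)$.

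\subsection{Our results}

Balko et al.~\cite{bckk} constructed arbitrarily large ordered matchings $\cM$ on $n$ vertices with $\Ro(\cM)\ge n^{\log n/(5\log\log n)}$. Conlon et al.~\cite{cfls} proved a bound of the same form for almost every ordered perfect matching, and showed that $\Ro(\cM)\le n^{\lceil\log n\rceil}$ always holds. They asked to close the gap; see also~\cite[Problem~1]{survey}. We show that the exponent in the upper bound has the right order, although it can be asymptotically halved.

\begin{theorem}\label{thm_two}
There is a constant $c>0$ such that almost every ordered perfect matching $\cM$ on $n$ vertices satisfies
\[
n^{c\log n}\le\Ro(\cM)\le 4n^{(\log n+5)/2}.
\]
The upper bound holds for every ordered matching on $n$ vertices.
\end{theorem}

For $q$ colors, Conlon et al.~\cite{cfls} proved that $\log\Ro(\cM;q)=O_q((\log n)^q)$. Balko and Grinerov\'a~\cite{bg} refined this to $O_q(\log n\cdot(\log\chi)^{q-1})$, where $\chi$ is the interval chromatic number. In the other direction, Li~\cite{li} recently showed that almost every ordered perfect matching satisfies $\log\Ro(\cM;q)=\Omega_q((\log n)^q/(\log\log n)^{q-1})$. Neither side is tight when $q\ge3$. For $x\ge4$, let
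\[
\varphi_q(x)=\frac{(\log x)^{q-1}}{(\log\log x)^{q-2}}.
\]

\begin{theorem}\label{thm_main}
For every integer $q\ge2$, there is a constant $c_q>0$ such that the following statements hold.
\begin{enumerate}
\item For all integers $4\le\chi\le n$, every ordered matching $\cM$ with $n$ vertices and interval chromatic number at most $\chi$ satisfies $\Ro(\cM;q)\le n^{30^{q-1}\varphi_q(\chi)}$.
\item For all integers $4\le\chi\le n$, some such matching satisfies $\Ro(\cM;q)\ge n^{c_q\varphi_q(\chi)}$.
\item Almost every ordered perfect matching $\cM$ on $n$ vertices satisfies $\Ro(\cM;q)\ge n^{c_q\varphi_q(n)}$.
\end{enumerate}
\end{theorem}

In particular, for almost every ordered perfect matching on $n$ vertices,
\[
\log\Ro(\cM;q)=\Theta_q\left(\frac{(\log n)^q}{(\log\log n)^{q-2}}\right).
\]

All our lower bounds come from a single coloring. An ordered graph $\cH$ with vertices $1<\dots<t$ is an \emph{interval minor} of $\cG$ if $\cG$ has nonempty intervals $I_1<\dots<I_t$ such that $I_a$ and $I_b$ are joined by an edge whenever $ab$ is an edge of $\cH$. An interval minor of an ordered subgraph of $\cG$ is clearly an interval minor of $\cG$.

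\begin{theorem}\label{thm_minor}
For every integer $q\ge2$, there are constants $c>0$ and $k_0\ge4$ with the following property. For all integers $k\ge k_0$ and $r\ge k^4$, there is a $q$-coloring of $\cK_N$ with $N\ge r^{c\varphi_q(k)}$ in which no color class has $\cK_k(r)$ as an interval minor.
\end{theorem}

The lower bounds are proved in Section~\ref{sec_lower} and the upper bounds in Section~\ref{sec_upper}. We do not determine the leading constants in the exponents; see Section~\ref{sec_open}.

\paragraph{Relation to earlier proofs.}
The colorings in~\cite{bckk,bctt,cfls,li} are iterated lexicographic products of random colorings. Each factor has monochromatic cliques of logarithmic size, and these multiply. This is the source of the term $\log\log n$ for two colors. We keep the tree of nested intervals that underlies a product, but we connect intervals of the same level by a very sparse random graph, whether or not they are siblings. The relevant clique number then grows only by a constant factor per level.

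Avoiding a matching by avoiding an interval minor is an idea implicit in~\cite{cfls} and explicit in~\cite{li}. From Li~\cite{li} we also take the idea of discarding the colors available to an edge one at a time.

Our upper bounds combine the contraction argument of Conlon et al.~\cite{cfls} with a neighborhood induction in the style of Erd\H{o}s and Szekeres~\cite{es}. We save factors of $\log\log\chi$ by finding many mutually homogeneous sets at once instead of two. A similar saving was obtained for the Erd\H{o}s--Hajnal problem by Buci\'c, Nguyen, Scott, and Seymour~\cite{bnss}.

\subsection{Consequences}

\paragraph{Sparse ordered graphs.}
Conlon et al.~\cite{cfls} proved that $\Ro(\cG)\le n^{32d\log\chi}$ for every $d$-degenerate ordered graph $\cG$ with $n$ vertices and interval chromatic number $\chi\ge2$. By Theorem~\ref{thm_main}, this is tight up to a constant factor in the exponent for each fixed $d\ge1$ and all $\chi$. In particular, the optimal exponent for ordered forests, which Gishboliner and Li~\cite[Question~1.2]{gl} asked about, is $\Theta(\log\chi)$. Since every ordered matching extends to an ordered path on the same vertices, the largest ordered Ramsey number of an $n$-vertex path is $n^{\Theta(\log n)}$.

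\paragraph{Interval minors.}
Bourneuf, Cocquet, Tang, and Thomass\'e~\cite[Lemmas~24 and~25]{bctt} showed that each $2$-coloring of $\cK_N$ has a monochromatic complete interval minor of size $2^{\sqrt{\log N}-1}$, and that one cannot guarantee more than $2^{2\sqrt{\log N\log\log N}}$. Theorem~\ref{thm_minor} with $r=k^4$ shows that the correct answer is $2^{\Theta(\sqrt{\log N})}$.

\paragraph{Acyclic digraphs.}
Following Fox, He, and Wigderson~\cite{fhw}, add the edges $\{i,i+1\}$ to a matching on $[n]$ and direct all edges to the right. Every copy of the resulting digraph in a transitive tournament preserves the order. Hence the lower bound $n^{c_q\varphi_q(n)}$ also holds for the $q$-color oriented Ramsey numbers of some acyclic digraphs of maximum degree at most $3$. This improves~\cite{fhw,li} for all $q\ge2$.

\section{Lower bounds}\label{sec_lower}

\subsection{The coloring}

We fix $q\ge2$, let $k$ be sufficiently large in terms of $q$, and let $r\ge k^4$. Put $\ell=\log k$ and $\varepsilon=1/(10q^2)$, and define
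\[
D_1=1,\qquad D_2=\lfloor\varepsilon\ell\rfloor,\qquad
D_{j+1}=\lfloor\varepsilon\ell/\log\ell\rfloor\cdot D_j\quad\text{for }2\le j\le q-1.
\]
Then $D_1<\dots<D_q$ and $3D_q\le\ell^q$. The remaining parameters are
\[
L=D_q-1,\quad w=\lceil\sqrt k\,\rceil,\quad s=\lfloor r^{1/6}\rfloor,\quad N=s^L,\quad
p=\frac1{6qws},\quad m=\left\lceil\frac{2w\ln(2N)}{p}\right\rceil.
\]
We have $L=\Theta_q(\varphi_q(k))$, so $N$ is as large as Theorem~\ref{thm_minor} requires. Since $\ln(2N)\le(L+1)s$, we get $m\le13qw^2s^2(L+1)$. As $L$ is polylogarithmic in $k$, it follows that
\begin{equation}\label{eq_param}
(L+1)w\le k\qquad\text{and}\qquad s(L+1)wm\le13q(L+1)^2w^3s^3\le k^2\sqrt r\le r.
\end{equation}

\paragraph{Nodes and pairs.}
A \emph{node} is a word $v$ over the alphabet $[s]$ of length at most $L$. Its length $|v|$ is called its \emph{level}. The nodes form a rooted tree under the prefix relation. Let $T_d(v)$ be the set of nodes of level $|v|+d$ with prefix $v$. The vertices of $\cK_N$ are the nodes of level $L$, ordered lexicographically. A vertex is \emph{below} each of its prefixes.

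From now on, a \emph{pair} is a set $\{x,y\}$ of two distinct nodes of the same level. Its \emph{fork} is the longest common prefix $v$ of $x$ and $y$, and its \emph{age} is $|x|-|v|\in[L]$. The \emph{ancestors} of $\{x,y\}$ are the pairs $\{x',y'\}$ in which $x'$ is a prefix of $x$ and $y'$ is a prefix of $y$. A pair of age $d$ has exactly one ancestor of each age $1,\dots,d$, the last one being the pair itself. All of them have the same fork.

The \emph{phase} of a number $d\in[L]$ is the index $j(d)\in[q-1]$ with $D_{j(d)}\le d<D_{j(d)+1}$. The phase of a pair is the phase of its age. For $q=2$ there is only one phase.

\paragraph{Marks.}
A \emph{marking} assigns a \emph{mark} from $[q]$ to some of the pairs. A pair is \emph{blocked} if it has a marked ancestor of the same phase other than itself. It is \emph{active} if it is marked and not blocked.

Every edge of $\cK_N$ has at most one active ancestor in each phase, and so at most $q-1$ active ancestors in total. We give the edge a color that is not the mark of any of them. The only property of this coloring that we use is the following.

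\begin{observation}\label{obs_active}
If $\{x,y\}$ is an active pair with mark $\gamma$, then no edge of color $\gamma$ joins a vertex below $x$ to a vertex below $y$.\qed
\end{observation}

In the \emph{random marking}, each pair independently receives each of the $q$ marks with probability $p$, and stays unmarked with probability $1-qp$.

\subsection{Cliques of blocked pairs}

We call a node $v$ \emph{sparse} if, for every $d\ge1$, each set $X\subseteq T_d(v)$ with $|X|\le w$ contains at most $d|X|$ marked pairs with fork $v$.

\begin{lemma}\label{lem_sparse}
In the random marking, each node is sparse with probability at least $1/2$.
\end{lemma}

\begin{proof}
For $d\ge1$ and $t\in[w]$, the set $T_d(v)$ has at most $s^{dt}$ subsets of size $t$. A given one contains at least $dt$ marked pairs with probability at most
\[
\binom{\binom t2}{dt}(qp)^{dt}\le\left(\frac{etqp}{2d}\right)^{dt}\le(4s)^{-dt}.
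\]
So $v$ fails to be sparse with probability at most $\sum_{d,t\ge1}4^{-dt}=\sum_{d\ge1}1/(4^d-1)\le4/9$.
\end{proof}

The next lemma is the core of the proof. In it we pass to a subtree in which a given set of nodes is well spread, much as in the work of Alweiss, Lovett, Wu, and Zhang~\cite{alwz} on sunflowers.

\begin{lemma}\label{lem_clique}
If all nodes are sparse, then every set of $w$ nodes of the same level contains a pair that is not blocked.
\end{lemma}

\begin{proof}
Let $\lambda_j=(3D_j)^{4/D_j}$. The function $\ln(3x)/x$ decreases for $x\ge1$, so $\lambda_1\ge\dots\ge\lambda_{q-1}>1$. For $0\le h\le L$, put $W(h)=\prod_{g=1}^h\lambda_{j(g)}$. Then
\[
\log W(L)\le\sum_{j=1}^{q-1}\frac{4D_{j+1}}{D_j}\log(3D_j)
\le4\varepsilon\ell\log3+4q(q-2)\varepsilon\ell\le4q^2\varepsilon\ell<\frac\ell2,
\]
and thus $W(L)<w$.

Assume that $K$ is a set of $w$ nodes of level $i$ in which all pairs are blocked. Let $K_v$ be the set of members of $K$ with prefix $v$. Among the nodes of level at most $i$, choose $v$ that maximizes
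\[
\frac{|K_v|}{W(i-|v|)}.
\]
This ratio exceeds $1$ for the empty word and is at most $1$ on level $i$. Hence $h=i-|v|$ is positive. Put $D=D_{j(h)}$ and $z=1/\lambda_{j(h)}$.

For $d\in[h]$, the numbers $\mu(u)=|K_u|/|K_v|$ form a probability distribution on $T_d(v)$, with at most $w$ nodes in its support. Every factor of $W(h)$ is at least $1/z$, so the choice of $v$ gives
\begin{equation}\label{eq_spread}
\mu(u)\le\frac{W(h-d)}{W(h)}\le z^d\qquad\text{for all }u\in T_d(v).
\end{equation}
Let $E_d$ be the set of marked pairs in $T_d(v)$ with fork $v$. For $t>0$, the set $X_t=\{u\in T_d(v):\mu(u)\ge t\}$ has at most $w$ elements. Since $v$ is sparse,
\begin{equation}\label{eq_min}
\sum_{\{u,u'\}\in E_d}\min(\mu(u),\mu(u'))
=\int_0^\infty\left|E_d\cap\binom{X_t}{2}\right|\,\mathrm{d}t
\le d\int_0^\infty|X_t|\,\mathrm{d}t=d.
\end{equation}

Now choose $x,y\in K_v$ uniformly and independently. By~\eqref{eq_spread}, their prefixes of level $|v|+1$ differ with probability at least $1-z$. In that case $\{x,y\}$ is a pair with fork $v$ and age $h$. It is blocked, so it has an ancestor in $E_d$ for some $d$ with $D\le d<h$. For a fixed $d$, the probability that the prefixes of $x$ and $y$ of level $|v|+d$ form a pair in $E_d$ is
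\[
2\sum_{\{u,u'\}\in E_d}\mu(u)\mu(u')\le2dz^d,
\]
by~\eqref{eq_spread} and~\eqref{eq_min}. Therefore
\[
1-z\le\sum_{d\ge D}2dz^d\le2Dz^D\sum_{t\ge0}(t+1)z^t=\frac{2Dz^D}{(1-z)^2}.
\]
We have $z^D=(3D)^{-4}$. In particular, $z\le e^{-1/D}$, and so $1-z\ge1/(2D)$. We conclude that
\[
\frac1{8D^3}\le(1-z)^3\le2Dz^D=\frac2{81D^3},
\]
which is false.
\end{proof}

\subsection{Proof of Theorem~\ref{thm_minor}}

We first show that active pairs can be made to appear everywhere.

\begin{lemma}\label{lem_marking}
There is a marking with the following property. For every $i\in[L]$, every $\gamma\in[q]$, and all pairwise disjoint $m$-element sets $X_1,\dots,X_w$ of nodes of level $i$, some active pair with mark $\gamma$ has its nodes in two different sets $X_a$.
\end{lemma}

\begin{proof}
Consider the random marking. Let $S_v$ be the event that $v$ is sparse, and let $S=\bigcap_vS_v$. The event $S_v$ depends only on the marks of the pairs with fork $v$. So these events are mutually independent, and $\Pr(S)>0$ by Lemma~\ref{lem_sparse}.

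Fix $i$, $\gamma$, and $X_1,\dots,X_w$. Call a pair \emph{crossing} if its nodes lie in two different sets $X_a$. Let $A$ be the event that at least $m^2$ crossing pairs are not blocked and that none of the unblocked crossing pairs has mark $\gamma$. The marks on levels smaller than $i$ determine which crossing pairs are blocked. Conditioning on these marks shows that $\Pr(A)\le(1-p)^{m^2}$.

Let $F$ be the set of forks of the crossing pairs. Its members are branching nodes of a rooted tree with $wm$ leaves, so $|F|<wm$. The event $A$ depends only on the marks of pairs whose fork lies in $F$. By independence, Lemma~\ref{lem_sparse}, and the choice of $m$,
\[
\Pr(A\mid S)=\Pr\Big(A\Bigm|\bigcap_{v\in F}S_v\Big)\le2^{wm}e^{-pm^2}\le2^{wm}(2N)^{-2wm}.
\]
There are at most $qLN^{wm}$ choices of $i$, $\gamma$, and $X_1,\dots,X_w$, and $qL(2N)^{-wm}<1$. Hence there is a marking in which all nodes are sparse and none of the events $A$ occurs.

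Take this marking and any $i,\gamma,X_1,\dots,X_w$. By Lemma~\ref{lem_clique}, each of the $m^w$ transversals of $X_1,\dots,X_w$ contains an unblocked pair. A crossing pair lies in exactly $m^{w-2}$ transversals, so at least $m^2$ crossing pairs are not blocked. Since $A$ does not occur, one of the unblocked crossing pairs has mark $\gamma$, and this pair is active.
\end{proof}

Color $\cK_N$ using the marking from Lemma~\ref{lem_marking}. Assume that $\cK_k(r)$ is an interval minor of the color class $\gamma$. Then there are $kr$ disjoint intervals, divided into $k$ groups of size $r$, such that any two intervals from different groups are joined by an edge of color $\gamma$.

For each of these intervals $I$, let $v(I)$ be the longest common prefix of its vertices. A node $v$ equals $v(I)$ for at most $s$ of the intervals. This is clear if $|v|=L$. If $|v|<L$ and $v=v(I)$, then for some $a\in[s-1]$ the interval $I$ contains both the last vertex below $va$ and the first vertex below $v(a+1)$, and disjoint intervals cannot share the same $a$.

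Each group thus gives at least $r/s$ distinct nodes $v(I)$. By~\eqref{eq_param}, at least $wm$ of them lie on a common level, and there are $w$ groups for which this is the same level $i$. Note that $i\ge1$, as there is only one node of level $0$. We greedily select pairwise disjoint sets $X_1,\dots,X_w$, where $X_a$ consists of $m$ nodes of level $i$ given by the $a$th of these groups.

By Lemma~\ref{lem_marking}, there are intervals $I$ and $J$ from different groups such that $\{v(I),v(J)\}$ is an active pair with mark $\gamma$. By Observation~\ref{obs_active}, no edge of color $\gamma$ joins $I$ and $J$. This contradiction proves Theorem~\ref{thm_minor}.\qed

\subsection{Lower bounds for matchings}

\paragraph{Proof of part 2 of Theorem~\ref{thm_main}.}
Let $k=\min(\chi,\lfloor n^{1/10}\rfloor)$ and $r=\lfloor n^{2/5}\rfloor$, so that $r\ge k^4$. If $k<k_0$, then $\chi<k_0^{10}$, and the trivial bound $\Ro(\cM;q)\ge n$ suffices when $c_q$ is small.

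Let $k\ge k_0$. Replace each vertex of $\cK_k(r)$ by an interval of $(k-1)r$ vertices, and let each incident edge end in a different one of them. This gives a matching with at most $k^2r^2\le n$ vertices. Append isolated vertices to obtain a matching $\cM$ with exactly $n$ vertices. Its interval chromatic number is at most $k\le\chi$, and it has $\cK_k(r)$ as an interval minor. Theorem~\ref{thm_minor} gives $\Ro(\cM;q)>r^{c\varphi_q(k)}$. The result follows, since $r\ge n^{1/5}$ and $\chi^{1/20}\le k\le\chi$.\qed

\paragraph{Proof of part 3 of Theorem~\ref{thm_main}.}
By~\cite[Lemma~2.2]{cfls}, almost every ordered perfect matching on $n$ vertices has an edge between any two disjoint intervals of length at least $4\sqrt{n\log n}$. Let $k=\lfloor n^{1/11}\rfloor$ and $r=k^4$. For large $n$, there is room for $kr\le n^{5/11}$ disjoint intervals of this length. Such a matching therefore has $\cK_k(r)$ as an interval minor, and Theorem~\ref{thm_minor} applies.\qed

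\medskip
The case $q=2$ of part 3 is the lower bound in Theorem~\ref{thm_two}.

\section{Upper bounds}\label{sec_upper}

Both proofs use the following fact, which goes back to Conlon et al.~\cite{cfls}.

\begin{observation}\label{obs_contract}
If an ordered matching $\cM$ is an interval minor of $\cG$, then $\cG$ contains a copy of $\cM$.
\end{observation}

\begin{proof}
For each edge of $\cM$, pick an edge of $\cG$ between the two corresponding intervals. For each isolated vertex, pick any vertex of its interval. Exactly one vertex is picked from each interval.
\end{proof}

\subsection{Proof of the upper bound in Theorem~\ref{thm_two}}

Call an ordered graph \emph{$t$-universal} if it contains every ordered matching on $t$ vertices. Let $N_i=2^{i(i+3)/2}$. We show by induction on $i$ that each red-blue coloring of $\cK_{N_i}$ has a $2^i$-universal color class. This is trivial for $i=0$.

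Split $\cK_{N_{i+1}}$ into $2^{i+2}$ intervals of size $N_i$. By induction and symmetry, we may assume that the red graph is $2^i$-universal on $2^{i+1}$ of them. Suppose that two of these intervals are joined only by red edges. Then the red graph is $2^{i+1}$-universal, as we can embed the left half of a matching in the first interval and the right half in the second. Otherwise, any two of the $2^{i+1}$ intervals are joined by a blue edge, and the blue graph is $2^{i+1}$-universal by Observation~\ref{obs_contract}.

For $i=\lceil\log n\rceil$, we have $N_i\le2^{(\log n+1)(\log n+4)/2}=4n^{(\log n+5)/2}$.\qed

\subsection{Proof of part 1 of Theorem~\ref{thm_main}}

Fix an ordered matching $\cM$ with $n$ vertices and interval chromatic number at most $\chi$, where $4\le\chi\le n$. We prove an off-diagonal estimate, which is better suited to induction.

Let $g_j(k)$ be the least $N$ with the following property: if $\cH_1,\dots,\cH_j$ are $\cM$-free ordered graphs on a common ordered set of $N$ vertices, then their union has an independent set of size $k$. This number is finite by Ramsey's theorem. Clearly, $g_1(2)\le n$ and $\Ro(\cM;q)\le g_q(2)$.

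\begin{lemma}\label{lem_blowup}
Let $x$ be a positive integer and let $\cH_1,\dots,\cH_j$ be $\cM$-free ordered graphs on a common ordered set of at least $g_j(k)x$ vertices. Then there are sets $U_1<\dots<U_k$ of size $x$ with no edge of $\cH_1\cup\dots\cup\cH_j$ between any two of them.
\end{lemma}

\begin{proof}
Take $g_j(k)$ disjoint intervals of size $x$. For each $i\in[j]$, form an ordered graph on these intervals by joining two of them if $\cH_i$ has an edge between them. These $j$ graphs are $\cM$-free by Observation~\ref{obs_contract}, so their union has an independent set of size $k$.
\end{proof}

In the next lemma, $a$ enters the exponent additively. Thus we can obtain an independent set of size about $b$ at essentially the same cost as one of size $2$.

\begin{lemma}\label{lem_step}
Let $j,a\ge1$, $k\ge2$, and $B\ge\max(g_j(k),n)$ be integers, and let $b=\lceil\log\chi/\log k\rceil$. Then
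\[
g_{j+1}(a)\le B^{5(a+b)}.
\]
\end{lemma}

\begin{proof}
Since $k\le g_j(k)\le B$ and $\chi\le n\le B$, we have $k^bn\le k\chi n\le B^3$. Let $\cH_1,\dots,\cH_{j+1}$ be $\cM$-free ordered graphs on a common ordered set. Call two distinct vertices \emph{free neighbors} if they are adjacent in none of these graphs.

We claim that, for all integers $\alpha\ge1$ and $0\le\beta\le b$, every set $U$ of at least $B^{5(\alpha+\beta)}$ vertices contains
\begin{enumerate}
\item[(i)] $\alpha$ vertices that are pairwise free neighbors, or
\item[(ii)] a copy of $\cK_{k^\beta}(n)$ in $\cH_{j+1}$.
\end{enumerate}
The claim implies the lemma, since $\cK_{k^b}(n)$ contains $\cM$, and so (ii) is impossible for $\beta=b$.

We use induction on $\alpha+\beta$. If $\alpha=1$, then (i) holds. If $\beta=0$, then (ii) holds because $|U|\ge n$. Let $\alpha\ge2$ and $\beta\ge1$, put $y=B^{5(\alpha+\beta-1)}$, and assume that (i) fails for $U$.

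Suppose first that some vertex of $U$ has at least $y$ free neighbors in $U$. No $\alpha-1$ of them are pairwise free neighbors. The inductive hypothesis for $(\alpha-1,\beta)$, applied to these vertices, gives (ii).

So we may assume that each vertex of $U$ has fewer than $y$ free neighbors in $U$. By Lemma~\ref{lem_blowup}, the set $U$ has subsets $U_1<\dots<U_k$ of size $B^4y$ with no edge of $\cH_1\cup\dots\cup\cH_j$ between any two of them. For $i=1,\dots,k$ in turn, we choose a copy of $\cK_{k^{\beta-1}}(n)$ in $\cH_{j+1}[U_i]$ that contains no free neighbor of a vertex from an earlier copy. The earlier copies have at most $k^\beta n\le B^3$ vertices in total. After their free neighbors are deleted, at least $B^4y-B^3y\ge y$ vertices of $U_i$ remain. Since (i) fails, the inductive hypothesis for $(\alpha,\beta-1)$ provides the next copy.

Two vertices from different copies are not free neighbors and are not adjacent in any of $\cH_1,\dots,\cH_j$. Hence they are adjacent in $\cH_{j+1}$, and the $k$ copies together give (ii).
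\end{proof}

To finish the proof, let $a=\lceil\sqrt{\log\chi}\,\rceil$ and $\rho=\log\chi/\log\log\chi$. Note that $2\le a\le\log\chi$ and $\rho\ge1$. Lemma~\ref{lem_step} with $j=1$, $k=2$, and $B=n$ gives
\[
g_2(a)\le n^{5(a+\lceil\log\chi\rceil)}\le n^{15\log\chi}.
\]
For $j\ge2$, we apply the lemma with $k=a$. Both $a$ and $b=\lceil\log\chi/\log a\rceil$ are at most $2\rho+1\le3\rho$, so
\[
g_{j+1}(a)\le\max(g_j(a),n)^{30\rho}.
\]
By induction on $j$,
\[
\Ro(\cM;q)\le g_q(2)\le g_q(a)\le n^{15\log\chi\cdot(30\rho)^{q-2}}\le n^{30^{q-1}\varphi_q(\chi)}.
\]
This completes the proof of Theorem~\ref{thm_main}.\qed

\section{Open problems}\label{sec_open}

We made no effort to optimize the constant $c$ in Theorem~\ref{thm_two}, and we do not know whether the constant $1/2$ in the upper bound is sharp.

\begin{problem}
Let $f(n)$ be the largest value of $\Ro(\cM)$ over ordered matchings $\cM$ on $n$ vertices. Does $\log f(n)/(\log n)^2$ converge, and if so, to which number in $(0,1/2]$?
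\end{problem}

With two colors, matchings are extremal among ordered graphs of bounded degeneracy, up to a constant factor in the exponent. With more colors this is unclear, since Observation~\ref{obs_contract} is specific to matchings. For fixed $d\ge1$ and $q\ge3$, the largest value of $\log\Ro(\cG;q)$ over $d$-degenerate ordered graphs on $n$ vertices is $O_{d,q}((\log n)^q)$ by~\cite{bg}. It is $\Omega_q((\log n)^q/(\log\log n)^{q-2})$ by Theorem~\ref{thm_main}.

\begin{problem}
Does every $d$-degenerate ordered graph $\cG$ on $n$ vertices satisfy $\Ro(\cG;q)\le n^{O_{d,q}(\varphi_q(n))}$?
\end{problem}

\end{document}
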